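\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}[2]{\mathcal{C}^{#1} #2}
\newcommand{\uc}[2]{U\mathcal{C}^{#1} #2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Commuting Triples in Tree Braid Groups]{On commuting triples in tree braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite tree $T$, let $B_nT$ be the fundamental group of the space of
$n$-point subsets of $T$. Farley and Sabalka proved that $B_nT$ is a
right-angled Artin group exactly when $n<4$ or some arc in $T$ contains all
vertices of degree at least $3$.

We give a short, self-contained proof that uses neither discrete Morse theory
nor cohomology. The obstruction consists of three explicit braids and a
$3\times 3$ determinant, and it applies directly to every nonlinear tree and
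every $n\geq 4$.
\end{abstract}

\keywords{tree braid groups, right-angled Artin groups, winding numbers}

\subjclass[2020]{Primary 20F36, 20F65; Secondary 55R80}

\maketitle

\section{Introduction}\label{sec:intro}

The $n$-tuples of distinct points of a space $X$ form the \emph{labelled
configuration space} $\cc{n}{X}$. Forgetting the order gives the
\emph{unlabelled configuration space} $\uc{n}{X}$, whose elements we regard as
subsets of $X$. For a finite connected graph $\Gamma$, the group
$B_n\Gamma=\pi_1(\uc{n}{\Gamma})$ is its \emph{$n$-strand braid group}. A
\emph{right-angled Artin group} is a group with a finite presentation in which
each relator is the commutator of two generators.

Abrams and Ghrist \cite{Abrams,Ghrist} conjectured that the pure braid groups of
planar graphs are right-angled Artin groups, and the same question was soon
asked of the groups $B_n\Gamma$. For trees the answer is known. Call a tree
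\emph{linear} if one arc contains all of its vertices of degree at least $3$.
Connolly and Doig \cite{CD} obtained a positive answer for linear trees. Farley
and Sabalka showed that $B_nT$ is free for $n<4$ \cite{FS1}, and then that the
answer is negative in all remaining cases \cite{FS2}.

The proof in \cite{FS2} starts from an aspherical cubical model of $\uc{n}{T}$,
a Morse matching on it, and the resulting homology basis. It goes on to describe
cup products, computes the cohomology ring for four points on the smallest
nonlinear tree, and finds the face ring of a complex that is not flag. To reach
other trees and other $n$, it controls the kernel of a restriction map in
cohomology. Kim, Ko and Park \cite{KKP} extended this method to graphs with
$n\geq5$, and Ko, La and Park \cite{KLP} treated $n=4$ using Massey products.
The cohomology rings of all tree braid groups were determined by Farley
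\cite{Farley} and by Gonz\'alez and Hoekstra-Mendoza \cite{GH}. Each of these
papers relies on discrete Morse theory.

We reprove the classification for trees (Theorem \ref{thm:main}) using only
fundamental groups and determinants. A nonlinear tree contains three disjoint
stars, each with connected complement. In them we perform braids that occupy
\[
  2,\qquad 2,\qquad n-2
\]
points. When $n\geq4$ there are enough points for any two of these braids, so
they commute in pairs up to conjugacy. There are never enough for all three, and
we detect this shortage with three winding numbers. The Cauchy--Binet formula
shows that no right-angled Artin group behaves in this way. We need no cell
structure, no asphericity theorem, and no reduction to a smallest example.

Several ingredients have antecedents. For $n=4$ our three braids correspond to
the empty triangle found in \cite{FS2}; see also \cite[Example 1.5]{GH}. The
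winding numbers are modelled on the $1$-cocycles of \cite{FS2}, and Proposition
\ref{prop:raag} takes over the role of the flag condition. Exchanges in disjoint
stars are a standard source of tori; see for instance \cite{ADK}. The savings
come from the unequal numbers $2,2,n-2$, and from an obstruction that can be
checked without knowing anything about the rest of the group. We also prove the
positive cases, both from one presentation. That argument adapts the induction,
the filtration and the maximal tree of \cite{CD}, and cuts the configuration
space at a vertex, as in the vertex explosion of \cite{ADK}.

Section \ref{sec:background} fixes conventions. Section \ref{sec:three}
constructs the braids and winding numbers, and Section \ref{sec:star}, which is
needed only for the positive cases, gives the presentation. Section
\ref{sec:main} contains the obstruction and the theorem.

\section{Background on Configuration Spaces of Trees}\label{sec:background}

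\subsection{Conventions}

Trees are finite and have at least one edge. The groups $B_0T$ and $B_1T$ are
trivial, so we fix $n\geq2$. We ignore vertices of degree $2$, and we delete the
vertices of degree $1$ from the space $T$. Shortening the edges at these
vertices isotopes the tree into what remains, so the deletion does not affect
the homotopy types of the configuration spaces. Thus every vertex has degree at
least $3$. Edges are open intervals, and an edge is \emph{outer} if it has lost
an endpoint. Every edge has length $1$, and the \emph{distance} between two
points is the smaller of $1$ and the length of the arc joining them.

If $e$ is an edge, then $\uc{k}{e}\cong\{0<x_1<\dots<x_k<1\}$ is contractible.
It follows that $\uc{k}{T}$ is path connected, since the points of a
configuration can be slid into an outer edge one at a time, nearest first.

\subsection{Maps to the Circle}

Let $v$ be a vertex of $T$. For a labelled or unlabelled configuration $c$, let
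$\delta_1\leq\delta_2$ be the two smallest of the $n$ distances from $v$ to the
points of $c$. Since $\delta_2>0$, the function
\[
  \rho_v(c)=\delta_1/\delta_2\in[0,1]
\]
is continuous. It is positive exactly when $v$ is unoccupied, and less than $1$
exactly when a unique point of $c$ is nearest to $v$. So on the open set
$\{0<\rho_v<1\}$, each point stays in its component of $T-v$ under small
motions, and the nearest point stays nearest.

\begin{lemma}\label{lem:circle}
Let $O$ be open and closed in $\{0<\rho_v<1\}$. The map $f_O$ from the
configuration space to $\R/\Z$ that equals $\rho_v$ on $O$ and $0$ elsewhere is
continuous.
\end{lemma}

\begin{proof}
Continuity on $\{0<\rho_v<1\}$ is clear. Off that set $\rho_v$ is $0$ in
$\R/\Z$, and $f_O$ is everywhere at least as close to $0$ as $\rho_v$ is.
\end{proof}

We write $\phi_O$ for the homomorphism from the fundamental group to $\Z$
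induced by $f_O$.

\section{Three Braids on a Nonlinear Tree}\label{sec:three}

In this section $T$ is nonlinear and $n\geq4$. Put $k_1=k_2=2$ and $k_3=n-2$.
Then
\begin{equation}\label{eq:k}
  k_i\geq2,\qquad k_i+k_j\leq n\quad(i\neq j),\qquad k_1+k_2+k_3>n.
\end{equation}

\subsection{A Homomorphism $\phi:B_nT\to\Z^3$}

The vertices of $T$ and the edges joining them form a subtree, which by
nonlinearity has at least three leaves. Choose three, $v_1,v_2,v_3$; no two of
them are adjacent. At $v_i$ there is exactly one edge $M_i$ that is not outer,
and we choose two outer edges $L_i$ and $R_i$. Removing the midpoint of $M_i$
splits $T$ into a star $Y_i$ containing $v_i$ and a tree $X_i$. Note that
$Y_j\subseteq X_i$ for $j\neq i$, and that $X=X_1\cap X_2\cap X_3$ contains an
interval.

Let $O_i$ be the set of $c\in\uc{n}{T}$ such that
\begin{enumerate}
\item $0<\rho_{v_i}(c)<1$,
\item the point of $c$ nearest to $v_i$ lies on $R_i$, and
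\item exactly $k_i$ points of $c$ lie on $L_i\cup R_i$.
\end{enumerate}
Lemma \ref{lem:circle} applies to $O_i$. Set $\phi_i=\phi_{O_i}$ and
$\phi=(\phi_1,\phi_2,\phi_3):B_nT\to\Z^3$.

\subsection{Commuting Pairs}

\begin{proposition}\label{prop:pairs}
There are $g_1,g_2,g_3\in B_nT$, mapped by $\phi$ to the standard basis of
$\Z^3$, such that $g_i$ commutes with a conjugate of $g_j$ whenever $i\neq j$.
\end{proposition}

\begin{proof}
We define a loop $\gamma_i$ in $\uc{k_i}{Y_i}$. Let $\ell,r,m$ be the points of
$L_i,R_i,M_i$ at distance $1/4$ from $v_i$. Keep $k_i-2$ points fixed on $L_i$
beyond $\ell$. Start the other two at $\ell$ and $r$, and exchange them by three
successive moves through $v_i$:
\[
  \ell\to m,\qquad r\to\ell,\qquad m\to r.
\]
Adding a stationary configuration $z\in\uc{n-k_i}{X_i}$ gives a loop
$\gamma_i\cup z$ in $\uc{n}{T}$. Its free homotopy class does not depend on $z$,
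because $\uc{n-k_i}{X_i}$ is path connected. Let $g_i$ be an element of the
corresponding conjugacy class.

To compute $\phi(g_i)$, take $z\subseteq X$. For $j\neq i$ the edge $R_j$ is
never occupied, so $\phi_j(g_i)=0$. The loop can be in $O_i$ only while the
moving point is on $R_i$. This happens in the first half of the second move,
when $L_i\cup R_i$ holds only $k_i-1$ points, and in the last half of the third,
when it holds $k_i$. During the latter, $\rho_{v_i}$ rises from $0$ to $1$.
Hence $\phi_i(g_i)=1$.

For $i\neq j$, \eqref{eq:k} allows us to choose a set $w$ of $n-k_i-k_j$ points
in $X$. Then $(s,t)\mapsto\gamma_i(s)\cup\gamma_j(t)\cup w$ maps a torus to
$\uc{n}{T}$. Its coordinate circles have the forms $\gamma_i\cup z$ and
$\gamma_j\cup z'$, so a conjugate of $g_i$ commutes with a conjugate of $g_j$.
\end{proof}

\subsection{Commuting Triples}

\begin{proposition}\label{prop:triples}
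If $h_1,h_2,h_3\in B_nT$ commute pairwise, then $\phi(h_1)$, $\phi(h_2)$,
$\phi(h_3)$ are linearly dependent.
\end{proposition}

\begin{proof}
After raising the $h_j$ to the power $n!$, we may assume that they lie in the
subgroup $\pi_1(\cc{n}{T})$. Partition the preimage of $O_i$ in $\cc{n}{T}$ into
open sets $O_{i,S}$, according to the $k_i$-element set
$S\subseteq\{1,\dots,n\}$ of labels of the points on $L_i\cup R_i$. Lemma
\ref{lem:circle} gives maps $f_{i,S}$ and homomorphisms $\phi_{i,S}$. The sum
$\sum_Sf_{i,S}$ is the pullback of $f_{O_i}$, so $\phi_i=\sum_S\phi_{i,S}$ on
$\pi_1(\cc{n}{T})$, and
\[
  \det\big(\phi_i(h_j)\big)_{i,j}
  =\sum_{S_1,S_2,S_3}\det\big(\phi_{i,S_i}(h_j)\big)_{i,j}.
\]
Consider one summand. By \eqref{eq:k}, two of the sets, say $S_p$ and $S_q$,
share a label. The point with that label cannot be in both $Y_p$ and $Y_q$, so
$O_{p,S_p}$ and $O_{q,S_q}$ are disjoint. Therefore $(f_{p,S_p},f_{q,S_q})$ takes
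values in the union of the two coordinate circles of $(\R/\Z)^2$. The
fundamental group of this union is free, so the abelian group
$\langle h_1,h_2,h_3\rangle$ has cyclic image in it. Rows $p$ and $q$ are thus
linearly dependent, and the summand is $0$.
\end{proof}

\section{The Effect of Adding a Vertex}\label{sec:star}

\subsection{A Filtration of $B_nT$}

Let $e$ be an outer edge of a tree $T$, with missing endpoint $v$. We use the
contractible set $\uc{k}{e}$ as the basepoint of $B_kT$. Let
$\sigma:\uc{k}{T}\to\uc{k+1}{T}$ add to $c$ the point of $e$ that is half as far
from $v$ as $c$ is (the midpoint of $e$, if $c$ is empty). We also write
$\sigma$ for the induced homomorphism, and put
\[
  G_k(T,e)=\sigma^k(B_{n-k}T)\leq B_nT\qquad(0\leq k\leq n).
\]
These subgroups decrease with $k$, and are trivial for $k\geq n-1$. The map
$\sigma^k$ is a homotopy equivalence from $\uc{n-k}{T}$ to
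$\{c\in\uc{n}{T}:|c\cap e|\geq k\}$: a homotopy inverse forgets the $k$ points
nearest to $v$, whose positions can be interpolated linearly. So $G_k(T,e)$ is
also the image of the fundamental group of this subspace.

\subsection{A Presentation}

We use van Kampen's theorem in the following form (see \cite{Brown}). Let a
connected, locally path connected space be the union of open sets $V$ and $W$.
Form a graph with a vertex for each component of $V$ or of $W$ and an edge for
each component of $V\cap W$, and choose a maximal tree. The fundamental group is
obtained from the free product of the vertex groups by adjoining, for each edge,
a letter that conjugates one of the two induced maps on the edge group to the
other, and then killing the letters of the maximal tree. The induced maps need
not be injective.

For $a\in\Z_{\geq0}^d$ write $|a|=a_1+\dots+a_d$, and let
$\epsilon_1,\dots,\epsilon_d$ be the unit vectors.

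\begin{proposition}\label{prop:star}
Let $e_0$ be an outer edge of a tree $T'$, and put $G_k=G_k(T',e_0)$. Form $T$
by restoring the missing endpoint $v$ of $e_0$ and attaching new outer edges
$e_1,\dots,e_d$ at $v$, where $d\geq2$. Let $E$ be the set of pairs $(a,i)$ with
$|a|<n$, $1\leq i\leq d$, and $a_j>0$ for some $j>i$. Then:
\begin{enumerate}
\item $B_nT\cong\big\langle\,B_nT',\ t_{a,i}\ \big|\
  [t_{a,i},G_{|a|+1}]=1\,\big\rangle$, where $(a,i)$ ranges over $E$;
\item under this isomorphism, $G_k(T,e_1)$ is generated by $G_k$ and the
  $t_{a,i}$ with $a_1\geq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Cover $\uc{n}{T}$ by $V=\{\rho_v>0\}$ and $W=\{\rho_v<1\}$. Their components
are
\begin{align*}
  V_a&\cong\uc{n-|a|}{T'}\times\textstyle\prod_{i=1}^d\uc{a_i}{e_i}
     &&(|a|\leq n),\\
  W_a&\cong\uc{n-|a|-1}{T'}\times\textstyle\prod_{i=1}^d\uc{a_i}{e_i}\times Y
     &&(|a|<n),
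\end{align*}
where $Y=\{v\}\cup e_0\cup\dots\cup e_d$. In $W_a$ the last factor records the
point nearest to $v$, with its distance from $v$ rescaled to $\rho_v$, and the
other factors record the remaining points. All factors but the first are
contractible. In each piece we take as basepoint the contractible set where the
first coordinate is a subset of $e_0$.

The components of $V\cap W_a$ correspond to the edges of $Y$, and each includes
into $W_a$ by a homotopy equivalence. The one for $e_0$ lies in $V_a$, and this
inclusion induces $\sigma$. The one for $e_i$, $i\geq1$, lies in
$V_{a+\epsilon_i}$, and this inclusion induces the identity of $B_{n-|a|-1}T'$.
Put the edges of the first kind in the maximal tree and contract them,
eliminating the groups $\pi_1(W_a)$. What remains is the graph $\Lambda$ with
vertices $a$, vertex groups $H_a=B_{n-|a|}T'$, and an edge $(a,i)$ from $a$ to
$a+\epsilon_i$ whenever $|a|<n$. This edge carries the relations
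\[
  t_{a,i}\,h\,t_{a,i}^{-1}=\sigma(h)\in H_a\qquad(h\in H_{a+\epsilon_i}).
\]
The edges outside $E$ join each $b\neq0$ to the vector obtained by lowering its
last nonzero coordinate by $1$, so they form a maximal tree. Their relations
eliminate each $H_b$ with $b\neq0$, replacing $h\in H_b$ by
$\sigma^{|b|}(h)\in H_0=B_nT'$. The relations for $(a,i)\in E$ then say that
$t_{a,i}$ commutes with $G_{|a|+1}$.

(2) The set $\{c:|c\cap e_1|\geq k\}$ is the union of the $V_a$ and $W_a$ with
$a_1\geq k$. The corresponding subgraph of $\Lambda$ contains the base vertex
$n\epsilon_1$. Our maximal tree restricts to a maximal tree of this subgraph,
because the first coordinate is the last to be lowered. So $G_k(T,e_1)$ is
generated by the letters $t_{a,i}$ and the groups $G_{|a|}$ with $a_1\geq k$,
and the largest of these groups is $G_k$.
\end{proof}

\section{The Theorem of Farley and Sabalka}\label{sec:main}

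\subsection{A Property of Right-Angled Artin Groups}

\begin{proposition}\label{prop:raag}
Let $A$ be a right-angled Artin group and $\phi:A\to\Z^3$ a homomorphism.
Suppose that $g_1,g_2,g_3\in A$ have linearly independent images, and that $g_i$
commutes with a conjugate of $g_j$ whenever $i\neq j$. Then some three pairwise
commuting elements of $A$ have linearly independent images.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ be the standard generators. Let $P$ be the $3\times N$
matrix in which $P_{is}$ is the exponent sum of $x_s$ in $g_i$, and let $Q$ be
the $N\times3$ matrix with rows $\phi(x_s)$. The rows of $PQ$ are the
$\phi(g_i)$, so by the Cauchy--Binet formula
\[
  0\neq\det PQ=\sum_{|J|=3}\det P_J\,\det Q_J,
\]
where $P_J$ and $Q_J$ consist of the columns of $P$ and the rows of $Q$ indexed
by $J$. Choose $J$ so that both minors are nonzero. It suffices to show that the
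generators indexed by $J$ commute.

Suppose that $s,t\in J$ and that $x_s,x_t$ do not commute. Killing all other
generators maps $A$ onto the free group on $x_s$ and $x_t$. For $i\neq j$, the
images of $g_i$ and of a conjugate of $g_j$ commute, and so lie in a cyclic
subgroup. Conjugation preserves exponent sums, so $(P_{is},P_{it})$ and
$(P_{js},P_{jt})$ are linearly dependent. Thus all $2\times2$ minors in columns
$s$ and $t$ vanish, which contradicts $\det P_J\neq0$.
\end{proof}

\subsection{When Is $B_nT$ a Right-Angled Artin Group?}

\begin{theorem}[Farley--Sabalka \cite{FS2}]\label{thm:main}
Let $T$ be a finite tree. If $n<4$ or $T$ is linear, then $B_nT$ is a
right-angled Artin group. Otherwise it is not.
\end{theorem}

\begin{proof}
Every tree is built from a single edge, whose braid groups are trivial, by
repeating the operation of Proposition \ref{prop:star}.

Suppose that $n<4$. Each $(a,i)\in E$ has $|a|+1\geq2\geq n-1$, so $G_{|a|+1}$
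is trivial. Each step therefore adds free generators, and $B_nT$ is free.

Suppose that $T$ is linear. Adding its vertices in their order along an arc, we
can arrange that the edge $e_1$ of each step is the edge $e_0$ of the next.
Assume that $B_nT'$ has a right-angled Artin presentation in which every
$G_k(T',e_0)$ is generated by a subset of the generators. Then Proposition
\ref{prop:star}(1) gives a right-angled Artin presentation for the next tree,
and by (2) it has the same property with respect to $e_1$. By induction, $B_nT$
is a right-angled Artin group.

Finally, suppose that $T$ is nonlinear and $n\geq4$. If $B_nT$ were a
right-angled Artin group, Propositions \ref{prop:pairs} and \ref{prop:raag}
would give three pairwise commuting elements with linearly independent images
under $\phi$. Proposition \ref{prop:triples} says that there are none.
\end{proof}

\end{document}
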